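# Tensor categories of finite representation type in characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hopf algebras of finite and discrete representation type in characteristic zero have so far been classified only when they are pointed or have the Chevalley property. We prove a structure theorem for finite type that assumes neither, and that holds for arbitrary tensor categories. Apart from one possible exceptional configuration, no non-projective indecomposable object is negligible, all non-semisimple blocks have the same Coxeter number, and the principal block has type $A_n$, $D_{2n}$, $E_6$ or $E_8$. All these types occur. We also give a necessary and sufficient condition for a Hopf algebra with the dual Chevalley property to have discrete type.

## 1. Introduction

The field $k$ is algebraically closed of characteristic zero. Tensor categories are as in [EGNO] and need not be finite. A category or block has *finite type* if it has finitely many indecomposable objects. It has *discrete type* if it has finitely many for each dimension vector.

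### Known results

Liu and Li [LL] classified pointed Hopf algebras of finite corepresentation type. Yu, Li and Liu [YLL] extended this to Hopf algebras with the dual Chevalley property, meaning that the coradical is a Hopf subalgebra. Yu [Y] recently treated finite integral tensor categories with the Chevalley property. In all these cases the category is Nakayama.

For discrete type, Iovanov, Sen, Sistko and Zhu [ISSZ] treated pointed Hopf algebras. Yu and Liu [YL] studied the link quiver under the dual Chevalley property.

These works compute the Ext quiver from tensor products of simple objects, which they need to be semisimple. We work with the Auslander–Reiten quiver instead.

### New results

Let $\mathcal C$ be a non-semisimple tensor category whose principal block has finite type. Then $\mathbf 1$ has a projective cover $P(\mathbf 1)$, whose socle $D$ is invertible. An isomorphism $P(\mathbf 1)^{**}\to P(\mathbf 1)$ compatible with the projections to $\mathbf 1$ restricts to a canonical isomorphism $D^{**}\to D$. **Let $h$ be the multiplicative order of its trace.**

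By Riedtmann [Ri], the stable Auslander–Reiten quiver of a non-semisimple block of finite type is a quotient of $\mathbb Z\Delta$ for an ADE diagram $\Delta$. We call $\Delta$ the *type* of the block.

**Theorem A.** *We have $2\le h<\infty$. Unless $h=2$ and the principal block has type $D_4$, the following hold.*

1. *For every non-projective indecomposable $Y$, the unit is a direct summand of $Y^*\otimes Y$.*
2. *Every non-semisimple block has finite type, and its type has Coxeter number $h$.*
3. *The principal block has type $A_n$, $D_{2n}$, $E_6$ or $E_8$.*

**Theorem B.** *Every diagram in (3) is the type of the principal block of a finite tensor category of finite type. If its Coxeter number is at least $4$, this block can be chosen not to be Nakayama.*

The list in (3) is also the list of principal graphs of subfactors of index less than $4$. Statement (1) fails in characteristic $p$, already for the group $\mathbb Z/p^2$.

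**Corollary C.** *Let $H$ be a finite-dimensional non-semisimple Hopf algebra of finite representation type, with distinguished grouplikes $a\in H$ and $\alpha\in H^*$.*

1. *The number $h\geq 2$ is the order of $\alpha(a)$. Hence neither $H$ nor $H^*$ is unimodular, and $h$ divides $\dim H$ and the order of $S^2$.*
2. *If $\dim H$ is odd, every non-simple block has type $A_{h-1}$.*
3. *If $H$ is quasitriangular, then $\operatorname{rad}(H)^2=0$. More generally, if $\mathcal C$ is braided, all its indecomposable projectives have length at most $2$.*

Now let $H$ be a non-cosemisimple Hopf algebra of any dimension with the dual Chevalley property. Write $\operatorname{gr}H=R\#H_0$ and $V=R_1$. For an $H_0$-comodule $W$, let $\Gamma(W)$ be the bipartite graph on two copies of the set of simple comodules, with $[W\otimes S:S']$ edges between $S$ and $S'$.

**Theorem D.** *$H$ has discrete corepresentation type if and only if one of the following holds:*

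- *$\dim V=1$;*
- *$R=k\oplus V\oplus R_2$ with $\dim R_2=1$, and every component of $\Gamma(V)$ is $A_\infty$, $A_\infty^\infty$ or $D_\infty$.*

*In the second case every value $\dim V\ge2$ occurs.*

The last sentence corrects [YL, Theorem 1.2 in the arXiv version], which asserts that $\dim V\le 2$.

**What remains open.** I do not know whether the exceptional case of Theorem A occurs. Lemma 6 reduces it to one explicit configuration. I also do not know whether every Hopf algebra of finite type is Nakayama. By Theorem B, this is false for general finite tensor categories.

**Method.** The middle term of the almost split sequence ending in $\mathbf 1$ gives a Jones–Wenzl object $M$. Theorem A follows once $M$ is known to be projective. If it is not, we build a new tensor category in which $M$ is a nonzero projective object, and obtain a contradiction by computing dimensions there.

## 2. Almost split sequences

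We use the following standard facts.

- **(F1)** $\mathcal C$ has enough projectives. They coincide with the injectives and form a tensor ideal closed under duals. Up to double duals, the Nakayama functor $\nu$ is tensoring with $D^{-1}$, on either side. The fourth dual functor is monoidally isomorphic to conjugation by $D^{\pm1}$ [EGNO, SS].
- **(F2)** Almost split sequences exist, and $\tau=\Omega^2\nu$. A finite component of the stable Auslander–Reiten quiver is the stable quiver of a whole block. For a block of finite type, this quiver is connected and has no loops or multiple arrows. Its mesh category is the category of indecomposables in the stable category of the block [ARS, Ri, BGRS].
- **(F3)** The trace $\operatorname{Tr}(u)\colon\mathbf 1\to Y^*\otimes Y^{**}\to Y^*\otimes Y\to\mathbf 1$ of a morphism $u\colon Y^{**}\to Y$ is additive on exact sequences [EGNO, §4.7].

The stable category $\mathcal T$ is rigid monoidal and triangulated, with exact tensor product. Let $\mathcal T_0$ be the image of the principal block. We compute in the split Grothendieck ring $K(\mathcal T)$, and write $[W:Y]$ for the multiplicity of $Y$ as a direct summand of $W$.

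Let
$$\xi\colon\quad 0\to X\to E\to\mathbf 1\to0$$
be the almost split sequence. The object $X=\Omega^2(\mathbf 1)\otimes D^{-1}$ is invertible in $\mathcal T$. Call $Y$ *negligible* if $Y\otimes\xi$ splits. Negligible objects form a left ideal, and they satisfy $YE=Y(1+X)$.

The next lemma goes back to [AC, BC] for groups; see [WLZ] for Hopf algebras.

**Lemma 1.** *Let $Y$ be indecomposable and non-projective. Then $Y$ is non-negligible if and only if $\mathrm{ev}\colon Y^*\otimes Y\to\mathbf 1$ splits, if and only if the isomorphisms $Y^{**}\to Y$ exist and have nonzero trace. In that case, in $\mathcal T$:*

- *$Y\otimes X\cong\tau Y$, and $Y\otimes E$ is the middle term of the almost split sequence ending in $Y$;*
- *$[W:Y]=[Y^*\otimes W:\mathbf 1]$ for all $W$.*

*Proof.* Let $u\colon Y^{**}\to Y$ be non-invertible. By the Harada–Sai lemma, long composites $u\circ u^{**}\circ\cdots$ vanish. The images of these composites filter $Y$, and $u$ is zero on the associated graded object. So $\operatorname{Tr}(u)=0$ by (F3).

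A morphism $p\colon W\to Y$ lifts to $Y\otimes E$ if and only if its adjoint $Y^*\otimes W\to\mathbf 1$ is not a split epimorphism. This means that $\operatorname{Tr}(pq)=0$ for all $q\colon Y^{**}\to W$. Taking $p=\mathrm{id}$ gives the equivalences.

It also follows that every $p$ which is not a split epimorphism lifts. So for non-negligible $Y$, the map $Y\otimes E\to Y$ is right almost split. Its kernel has just one non-projective summand, which gives the first item. Both numbers in the second item equal the rank of the pairing $(p,q)\mapsto\operatorname{Tr}(pq)$. ∎

## 3. The Jones–Wenzl object

**In Sections 3–5, $\mathcal C$ is pivotal.** This assumption is removed in Section 6.

Let $d$ be the dimension defined by the trace above. It is additive and multiplicative, and it vanishes on projectives. An indecomposable $Y$ is negligible if and only if $d(Y)=0$.

By (F1), $\tau Y\cong X\otimes Y\cong Y\otimes X$ for all $Y\in\mathcal T$. Thus $X$ has finite order in $\mathcal T$. The scalar
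$$\omega=d(X)=d(D)^{-1}$$
is therefore a root of unity, and its order is $h$. We have $d(E)=1+\omega$. Fix $\zeta$ with $\zeta^2=\omega$, and put $\delta=\zeta+\zeta^{-1}$.

**Lemma 2.** *$\mathcal T_0$ is closed under tensor products and duals. The tensor product of two nonzero objects of $\mathcal T_0$ is nonzero.*

*Proof.* A thick subcategory stable under $\tau$ contains the middle terms of the almost split sequences of its objects. By connectedness, the only such subcategories of $\mathcal T_0$ are $0$ and $\mathcal T_0$. Apply this to $\{Z:Y\otimes Z\in\mathcal T_0\}$ and to $\{Z:Y\otimes Z=0\}$. Finally, duality preserves the principal block. ∎

Until Section 6 we work in $\mathcal T_0$. Let $I$ be its set of non-negligible indecomposables.

**Lemma 3.** *The negligible objects span a two-sided ideal of $K(\mathcal T_0)$ that is stable under duality. The quotient is a fusion ring with basis $I$. Its Frobenius–Perron character $f$ satisfies $f(E)<2$.*

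*Proof.* For $Z\in\mathcal T_0$, let $A_Z$ be the matrix $([ZY:Y'])_{Y,Y'\in I}$. Lemma 1 gives
$$[ZY:Y']=[Y'^*ZY:\mathbf 1]=[Y^*Z^*Y':\mathbf 1]=[Z^*Y':Y].$$
So $A_{Z^*}$ is the transpose of $A_Z$.

The vector $v=(d(Y))_{Y\in I}$ satisfies $A_Zv=d(Z)v$. Thus dimensions are algebraic, and we regard them as complex numbers. Computing $\langle A_Zv,v\rangle$ in two ways, as in [ENO], gives $d(Z^*)=\overline{d(Z)}$. This proves the first two assertions. It also shows that the mirror image of Lemma 1 holds with the same negligible objects.

Let $\ell(Y)$ be the average length of the objects in the $\tau$-orbit of $Y$. For $Y\in I$,
$$\sum_{Y'\in I}[YE:Y']\,\ell(Y')\le2\ell(Y).$$
The inequality is strict for $Y=P(\mathbf 1)/D$, whose almost split sequence has a projective middle summand. Multiply by $f(Y)$ and sum over $I$. The result is $f(E)\sum f\ell<2\sum f\ell$. ∎

Define classes
$$M_0=0,\qquad M_1=1,\qquad M_{j+1}=EM_j-XM_{j-1},\qquad M=M_h.$$
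Then $d(M_j)=1+\omega+\dots+\omega^{j-1}$. For negligible $Y$,
$$YM=MY=Y(1+X+\dots+X^{h-1}).\tag{1}$$

**Lemma 4.** *We have $h\ge2$ and $f(E)=2\cos(\pi/h)$. The classes $M_1,\dots,M_h$ are classes of objects. The object $M$ is negligible and is a summand of $E^{\otimes(h-1)}$.*

*Proof.* The dual of $\xi$ is almost split and ends in $X^{-1}$, so $E^*=EX^{-1}$. The two loops labelled by $E$ have values $\zeta\delta$ and $\zeta^{-1}\delta$. After rescaling one adjunction, both equal $\delta$. We obtain a linear functor from the Temperley–Lieb category with loop value $\delta$, sending $n$ points to
$$E\otimes E^*\otimes E\otimes\cdots\ \cong\ E^{\otimes n}\otimes X^{-\lfloor n/2\rfloor}.$$

The additive Karoubi envelope of the Temperley–Lieb category is the category of tilting modules for quantum $\mathfrak{sl}_2$. In characteristic zero, the Weyl module of dimension $j$ is tilting when $j\le h$ or $h\mid j$ (see [O]). Its class is given by the Chebyshev recursion. So for these $j$, the class $M_j$ is that of a summand of $E^{\otimes(j-1)}$.

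Write $f(E)=2\cos\theta$ with $0<\theta\le\pi/2$. Then $f(M_j)=\sin(j\theta)/\sin\theta$. Nonnegativity for all multiples $j$ of $h$ forces $h\theta\in\pi\mathbb Z$, so $h\geq2$. Nonnegativity for $j\le h$ then forces $\theta=\pi/h$. Hence $f(M)=0$, and $M$ is negligible. ∎

Put $\rho=\sum_{Y\in I}\overline{d(Y)}\,Y$. Then $\rho X=\omega\rho$. By Lemma 1 and additivity of $d$, the coefficient of any indecomposable $Z$ in $\rho E$ is
$$\sum_{Z\to Y}\overline{d(Y)}=\overline{d(Z)}+\overline{d(\tau^{-1}Z)}=(1+\omega)\overline{d(Z)},$$
where the sum is over arrows of the stable quiver. So $\rho E=(1+\omega)\rho$, and therefore
$$\rho M=0\quad\text{in }K(\mathcal T_0)\otimes\mathbb C.\tag{2}$$

## 4. The position of $M$ in the quiver

**Lemma 5.** *If $G$ is invertible in $\mathcal T_0$ and $\varphi\colon G\to\mathbf 1$, then $\varphi\otimes G=d(G)^{-1}\,G\otimes\varphi$. In particular, $\varphi\otimes\varphi\ne0$ implies $d(G)=1$.*

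*Proof.* Since $G$ is invertible, $\varphi\otimes G=G\otimes\psi$ for some $\psi$. Take left partial traces. By pivotality this gives $\varphi=d(G)\psi$. Composing with $\varphi$ gives the last assertion. ∎

Let $\Delta$ be the type of the principal block. Write the vertices of $\mathbb Z\Delta$ as $(i,n)$, with arrows $(i,n+1)\to(j,n)$ for adjacent $i,j$, and with $\tau(i,n)=(i,n+2)$. Then
$$d(i,n)=\zeta^nv_i,\qquad \delta v_i=\sum_{j\sim i}v_j.$$

Along an arm starting at a leaf, $v$ is proportional to the quantum integers $[1],[2],\dots$ at $\zeta$. Here $[j]=0$ exactly when $h\mid j$. We count the branch vertex in the length of an arm. Thus the arms have lengths $(2,2,n-2)$ in $D_n$ and $(2,3,n-3)$ in $E_n$.

The exceptional configuration is the following.

> $(*)$ $h=2$, $\Delta=D_4$, and $E$ is indecomposable with immediate successors $\mathbf 1,g,g^2$, where $g$ is invertible of order $3$ in $\mathcal T_0$.

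**Lemma 6.** *Suppose $M\ne0$ and $(*)$ fails. Then $M$ is indecomposable and has at most two non-negligible immediate predecessors.*

*Proof.* By (1), $EM=(1+X)M$ is consistent with $M$ being negligible, and so $E\neq0$. Suppose $E=E_1\oplus E_2$ with both terms nonzero. Let $Y$ be an indecomposable summand of $M$. Since $Y\otimes E\cong Y\oplus\tau Y$, Lemma 2 shows that each $Y\otimes E_i$ is indecomposable. As $Y\otimes E\to Y$ splits, one of the maps $Y\otimes E_i\to Y$ is an isomorphism. By Lemma 2 the cone of $E_i\to\mathbf 1$ is zero, so $\xi$ splits. This is impossible.

Thus $E$ is indecomposable, and $\mathbf 1$ lies over a leaf. By Lemma 1 and induction, $M_1,M_2,\dots$ are indecomposable and lie over successive vertices, until we reach $M_h$ or the branch vertex. This proves the lemma in type $A$. It also proves it if $h<a$, where $a$ is the length of the arm containing $\mathbf 1$. Two cases remain.

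*Case (i): $h=a$, and all three neighbours of the branch vertex are non-negligible.* The arm of length $2$ gives $[2]=0$, so $h=a=2$. An arm of length $3$ would then contribute a negligible neighbour. So $\Delta$ has type $D$.

*Case (ii): $h>a$.* The branch vertex is non-negligible, so $h$ divides no arm length. Some vertex is negligible, so some arm is longer than $h$. In type $E$ this leaves only $E_8$ with $h=4$. But then $[3]=1$ and $[4]=0$, which contradicts the equation at the branch vertex,
$$[2]=\frac1{[2]}+\frac{[2]}{[3]}+\frac{[4]}{[5]}.$$
So $\Delta=D_n$ with $n\geq6$ and $a=2$.

In both cases $E$ lies over the branch vertex. Its immediate successors $\mathbf 1,g,Z$ are pairwise non-isomorphic, and $g$ is non-negligible and lies over a leaf.

Lemma 1 and its mirror image give $gE=Eg=E$. Dualizing gives $g^*E=E$. Hence $(g^*g-1)E=(gg^*-1)E=0$. Both brackets are classes of objects, so $g$ is invertible by Lemma 2. Tensoring with $g$ fixes $E$, and so it permutes $\mathbf 1,g,Z$.

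If $g^2\cong Z$, then $Z$ also lies over a leaf. So $\Delta=D_4$, we are in case (i), and $(*)$ holds. Therefore $g^2\cong\mathbf 1$.

Let $\varphi$ be a composite of irreducible maps $\tau g\to E\to\mathbf 1$. Then $\varphi\otimes\varphi$ is a composite of irreducible maps
$$\tau^2\mathbf 1\to\tau E\to\tau g\to E\to\mathbf 1.$$
In the mesh category of $\mathbb ZD_4$, this path spans the one-dimensional space $\operatorname{Hom}(\tau^2\mathbf 1,\mathbf 1)$. That category is a quotient of the mesh category of $\mathbb ZD_n$. So $\varphi\otimes\varphi\neq0$ by (F2).

Lemma 5 now gives $d(g)=\omega^{-1}\ne1$. Since $gE=E$, we get $d(E)=0$. So $h=2$, $d(g)=-1$, and we are in case (i). The mesh relation $1+d(g)+d(Z)=0$ then gives $d(Z)=0$, contradicting (i). ∎

**Lemma 7.** *Under the same hypotheses, consider $\operatorname{rad}(\tau M,M)$ modulo composites of two radical maps through a negligible object. This space has dimension at most $1$.*

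*Proof.* The space is spanned by paths whose interior vertices are non-negligible. There is no path of length one, since there are no loops. There are at most two paths of length two. If there are two, the mesh relation makes them dependent.

A longer path has the form $\tau M\to Z_1\to\dots\to Z_2\to M$, with middle part of length $m>0$. The non-negligible immediate predecessors of $M$ number at most two, and their dimensions sum to zero. So $d(Z_1)=\pm d(Z_2)$.

The middle part lifts to $\mathbb Z\Delta'$, where $\Delta'$ is a connected component of the support of $v$. A nowhere vanishing eigenvector of a tree is determined up to a scalar by its eigenvalue, as one sees by working inwards from the leaves. Since $\delta$ is real, $v|_{\Delta'}$ is proportional to a real vector. Hence $\zeta^m$ is real, and so $m\ge h$.

On the other hand, $f$ gives a positive eigenvector of $\Delta'$ with eigenvalue $2\cos(\pi/h)$. So $\Delta'$ has Coxeter number $h$, and paths of length at least $h-1$ vanish in the mesh category of $\mathbb Z\Delta'$. Our path is therefore a combination of paths through negligible vertices. ∎

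## 5. Vanishing of $M$

**Proposition 8.** *If $(*)$ fails, then $M=0$ in $\mathcal T_0$.*

*Proof.* Suppose $M\ne0$. We construct a tensor category in the manner of the abelian envelopes of [BEO]. There is no braiding here, and Step 3 makes up for its absence.

**Step 1: a quotient and its abelianization.** Choose a two-sided tensor ideal of morphisms in $\mathcal T_0$ that is maximal among those not containing $\mathrm{id}_M$. Let $\mathcal T'$ be the quotient. Every nonzero two-sided tensor ideal of $\mathcal T'$ contains $\mathrm{id}_M$.

Let $\mathcal P\subset\mathcal T'$ be the image of the negligible objects. Let $\mathcal A$ be the category of contravariant linear functors from $\mathcal P$ to finite-dimensional vector spaces. It is a finite abelian category, and its projective objects form $\mathcal P$.

The category $\mathcal T'$ acts on both sides of $\mathcal A$ by exact functors:
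$$(Y\otimes N)(P)=N(Y^*\otimes P),\qquad (N\otimes Y)(P)=N(P\otimes Y^*).$$
The functor $\Phi(Y)=\operatorname{Hom}(-,Y)|_{\mathcal P}$ commutes with these actions. Put $J=\Phi(\mathbf 1)$.

By (1), every $P\in\mathcal P$ is a summand of both $M^*\otimes P$ and $P\otimes M^*$. So $M\otimes-$ and $-\otimes M$ are faithful on $\mathcal A$.

Tensoring $\xi$ on either side with a negligible object splits it. Hence, for every $N\in\mathcal A$, the sequence
$$0\to N\otimes X\to N\otimes E\to N\to0\tag{3}$$
and its mirror image are exact. In particular, if $L$ is simple, the composition factors of $L\otimes M$ are $L\otimes X^i$ for $0\le i<h$.

**Step 2: $M\otimes N\otimes M$ is projective for every $N$.** We use the Perron–Frobenius argument of [KMMZ].

Let $A$ be the sum of the indecomposables of $\mathcal P$. Each of them generates an ideal containing $M$. Together with (1), this shows that the operator $x\mapsto AxA$ on $K(\mathcal P)\otimes\mathbb R$ has a strictly positive matrix. Let $\lambda$ be its Perron–Frobenius eigenvalue. A suitable multiple $e$ of $\lim A^{2n+1}/\lambda^n$ has positive coefficients and satisfies
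$$e^2=e,\qquad ePe=w(P)e,$$
where $w$ is linear and positive on nonzero objects. Note that $w(eP)=w(ePe)=w(P)$.

Let $c(N)$ be the value of $w$ on the projective cover of $N$, and extend $c$ linearly to formal combinations of objects. Tensoring a projective cover gives an epimorphism from a projective, so $c(eNe)\le c(N)$. Let $\beta$ be the morphism in a minimal projective presentation of $N$. Equality holds exactly when $P\otimes\beta\otimes P'$ is a radical morphism for all $P,P'\in\mathcal P$.

Since $e(eNe)e=eNe$, equality holds for every object occurring in $eNe$. In particular it holds for $M\otimes N\otimes M$. The morphisms $\beta$ of $\mathcal T'$ with the stated property form a two-sided tensor ideal not containing $\mathrm{id}_M$. So they are zero, and $M\otimes N\otimes M$ is projective.

The same argument with $c(eN)\le c(N)$ shows the following.

> $(\dagger)$ If $\beta$ is the morphism in a minimal presentation of $M\otimes N$, then $P\otimes\beta$ is radical for all $P\in\mathcal P$.

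**Step 3: $J$ is simple.** We have $J\neq0$, since $J\otimes M=M$. Let $L$ be a simple quotient of $J$. Then $L\otimes M$ is a quotient of the indecomposable projective $M$. So it has simple top, and its length is $h\ge2$. It follows that the projective cover of $L$ is $M\otimes X^i$ for some $i$.

If (3) split for $N=L$, then $L\otimes E^{\otimes(h-1)}$ would be semisimple. So would its summand $L\otimes M$, which is false. Thus $L\otimes E$ is a non-split extension of $L$ by $L\otimes X$. Likewise $E\otimes L$ is a non-split extension of $L$ by $X\otimes L$.

The simple objects $L\otimes X$ and $X\otimes L$ have isomorphic projective covers, so they are isomorphic. By Lemma 7, $\dim\operatorname{Ext}^1_{\mathcal A}(L,L\otimes X)\le1$. Hence $L\otimes E\cong E\otimes L$. Since $M$ is a polynomial in $E$ and $X$, the Krull–Schmidt theorem gives $L\otimes M\cong M\otimes L$.

By (1), $L\otimes M$ is a summand of $L\otimes M\otimes M\cong M\otimes L\otimes M$. So it is projective by Step 2. The epimorphism $J\otimes M\to L\otimes M$ is therefore an isomorphism. Faithfulness gives $J=L$.

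**Step 4: $\mathcal A$ is a pivotal tensor category.** The morphisms $\beta$ of $\mathcal T'$ such that $P\otimes\beta$ is radical for all $P\in\mathcal P$ form a left tensor ideal not containing $\mathrm{id}_M$.

Suppose this ideal contains a nonzero morphism $Q_1\to Q_0$ of $\mathcal P$. Then it contains the nonzero adjoint $Q_0^*\otimes Q_1\to\mathbf 1$. Since $J$ is simple, $\mathrm{ev}\colon M^*\otimes M\to\mathbf 1$ factors through this adjoint. The zigzag identity then puts $\mathrm{id}_M$ in the ideal, a contradiction. By $(\dagger)$, $M\otimes N$ is projective for every $N$. By symmetry, so is $N\otimes M$.

Extend the tensor product from $\mathcal P$ to $\mathcal A$ by right exactness. Natural transformations between right exact functors are determined on projectives. So associativity extends, and we get $\Phi(Y)\otimes N\cong Y\otimes N$ and $N\otimes\Phi(Y)\cong N\otimes Y$. Thus $\mathcal A$ is monoidal with unit $J$, and $\Phi$ is monoidal.

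The functor $N\otimes-$ is exact, because $(M\otimes N)\otimes-$ is exact and $M\otimes-$ is exact and faithful. The same holds for $-\otimes N$. When the tensor product is biexact, the cokernel of a morphism between rigid objects is rigid, its dual being the kernel of the dual morphism. So $\mathcal A$ is a finite tensor category.

The pivotal structure extends from $\mathcal P$ by right exactness. By naturality, $\Phi$ preserves it. Hence $d(\Phi Y)=d(Y)$.

**Step 5: the contradiction.** Put $t(N)=d(\operatorname{top}N)$. We claim that $t(S\otimes M)=d(S)$ for every simple $S\in\mathcal A$.

If $d(S)=0$, all composition factors of $S\otimes M$ have dimension zero, and the claim holds.

Suppose $d(S)\ne0$. Then $J$ is a summand of $S^*\otimes S$. Since (3) is non-split for $J$, it is non-split for $S$. We show by induction that $\operatorname{top}(S\otimes M_j)=S$ for $1\le j\le h$. The cases $j=1,2$ have just been settled. For $2\le j<h$ and simple $S'$, the dimension of
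$$\operatorname{Hom}(S\otimes M_j\otimes E,S')=\operatorname{Hom}(S\otimes M_j,S'\otimes E^*)$$
is at most the number of composition factors of $S'\otimes E^*$ isomorphic to $S$. So the top of $S\otimes M_j\otimes E$ is contained in $S\oplus(S\otimes X)$. The summand $S\otimes M_{j-1}\otimes X$ accounts for $S\otimes X$. The nonzero complement $S\otimes M_{j+1}$ therefore has top $S$. This proves the claim.

The functor $-\otimes M$ is exact with projective values, so it sends exact sequences to split ones. Hence $t(N\otimes M)=d(N)$ for all $N$. In particular $t(\Phi(Y\otimes M))=d(Y)$ for $Y\in\mathcal T_0$. Applying $t\circ\Phi$ to (2) gives
$$0=\sum_{Y\in I}|d(Y)|^2,$$
which is absurd. ∎

## 6. Proofs of Theorem A and Corollary C

### Removing the pivotal hypothesis

The object $D$ lies in the principal block, so tensoring with $D$ preserves that block. Hence $D$ has finite order. By (F1), some power $(-^{**})^n$ is monoidally isomorphic to the identity. Monoidal isomorphisms commute with double duals, so we obtain an action of $\mathbb Z/n$ on $\mathcal C$.

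The equivariantization $\tilde{\mathcal C}$ is pivotal, with pivotal structure given by the equivariant structure. Let $U\colon\tilde{\mathcal C}\to\mathcal C$ be the forgetful functor and $\operatorname{Ind}$ its two-sided adjoint. Then
$$\operatorname{Ind}UZ\cong\bigoplus_\chi\chi\otimes Z,$$
where $\chi$ runs over the characters of $\mathbb Z/n$. So the principal block of $\tilde{\mathcal C}$ has finite type. Moreover, $U$ preserves and reflects projectivity, and it preserves non-split extensions.

The projective object $\operatorname{Ind}P(\mathbf 1)$ has top $\bigoplus\chi$, and it restricts to $P(\mathbf 1)^{\oplus n}$. Hence $U\tilde P(\mathbf 1)=P(\mathbf 1)$. So $h$ is the same for both categories, which proves $2\le h<\infty$.

It also follows that $U\tilde X\cong X$ in $\mathcal T$. Since $\operatorname{Ext}^1(\mathbf 1,X)$ is one-dimensional, $U\tilde E\cong E$ in $\mathcal T$.

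Suppose $(*)$ holds in $\tilde{\mathcal C}$. The characters fixing $\tilde E$ are immediate successors of $\tilde E$, so they form a subgroup of $\{\mathbf 1,g,g^2\}$. By Clifford theory there are two possibilities:

- $E$ is indecomposable, with three distinct invertible immediate successors;
- $E$ has three summands, permuted transitively by the double dual.

In either case the type of the principal block of $\mathcal C$ has three arms of equal length. So it is $D_4$, and $h=2$. This is the excluded case of Theorem A.

In all other cases, Proposition 8 gives the following in $K(\mathcal T)$:

> $X$ has finite order and commutes with $E$; the classes $M_1,\dots,M_{h-1}$ are classes of nonzero objects; and $M_h=0$.

### Proof of Theorem A

(1) A negligible $Y$ satisfies $Y(1+X+\dots+X^{h-1})=YM_h=0$, so it is projective. Now apply Lemma 1.

(2) By (1) and Lemma 1, the stable component containing $Y$ consists of the summands of the objects $YE^jX^i$. Since $M_h=0$ and $X$ has finite order, these classes span a finitely generated group. So the component is finite, and the block has finite type by (F2).

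Let $h'$ be the Coxeter number of its type. The Perron–Frobenius eigenvector of that diagram is invariant under diagram automorphisms. So it defines a positive $\tau$-invariant function $p$ on the component, with
$$p(YM_j)=p(Y)\,\frac{\sin(j\pi/h')}{\sin(\pi/h')}.$$
For $0<j<h$ we have $YM_j\neq0$, since $M_j$ is a summand of $Y^*YM_j$. So the left side is positive for these $j$, and it is zero for $j=h$. Hence $h'=h$.

(3) The category $\mathcal T_0$ is generated additively by the summands of the objects $E^jX^i$. By (1) and Lemma 1, $K(\mathcal T_0)$ is a fusion ring. Its Frobenius–Perron dimensions form the positive eigenvector of $\Delta$ with smallest entry $1$, attained at $\mathbf 1$.

For $E_7$ this vector has the entry $2\cos(5\pi/18)$, which lies strictly between $1$ and $\sqrt2$. That is impossible, since $f(Y)^2=f(YY^*)$ is either $1$ or at least $2$.

Suppose $\Delta=D_n$ with $n\ge5$ odd. Then $\mathbf 1$ lies over the end of the long arm. The Chebyshev polynomial of degree $h-2$ in the adjacency matrix is the involution $\sigma$ exchanging the two short arms. So multiplication by $M_{h-1}$ sends the object over $(i,m)$ to the object over $(\sigma i,m+h-2)$.

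Applying this to $\mathbf 1$ gives $M_{h-1}=X^{n-2}$. Applying it to a short arm then shows that two immediate predecessors of a branch vertex in $\mathbb Z\Delta$ give isomorphic objects. This is a multiple arrow, contradicting (F2). ∎

### Proof of Corollary C

(1) The map $S^2$ identifies the regular module with its double dual, compatibly with the counit. The socle of $P(\mathbf 1)\subset H$ is the line of right integrals. On it, $S^2$ acts by $\alpha(a)^{\pm1}$ [Ra]. So $h$ is the order of $\alpha(a)$. It divides the order of $a$, which divides $\dim H$ by the Nichols–Zoeller theorem.

(2) Here $h$ is odd, and the diagrams of types $D$ and $E$ have even Coxeter numbers.

(3) If $\mathcal C$ is braided, so is $\tilde{\mathcal C}$. Let $\varphi\colon G\to\mathbf 1$ be nonzero, with $G$ invertible in $\tilde{\mathcal T}_0$. The braiding on $G\otimes G$ is a scalar $b$. Naturality gives $\varphi\otimes G=b\,(G\otimes\varphi)$ and $G\otimes\varphi=b\,(\varphi\otimes G)$. By Lemma 5, $d(G)=\pm1$.

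Applying this to the class of $\xi$, viewed as a morphism $\Omega X^{-1}\to\mathbf 1$, gives $h=2$. Under $(*)$, the nonzero morphism $\tau g\to E\to\mathbf 1$ would give $d(g)=\pm1$. This contradicts the mesh relation $1+d(g)+d(g)^2=0$.

So $E=M_2=0$, and every almost split sequence has projective middle term. The almost split sequence starting in $\operatorname{rad}P$ has middle term $P\oplus\operatorname{rad}P/\operatorname{soc}P$. Hence every non-simple indecomposable projective $P$ has length $2$. ∎

## 7. Proof of Theorem B

Taft algebras give the types $A_1$ and $A_2$. Let $\Delta$ be any other diagram on the list, with Coxeter number $h\ge4$.

Let $\mathcal B$ be the braided fusion category of $\mathfrak{sl}_2$ at level $h-2$, with generator $V_1$. By Kirillov and Ostrik [KO], there is a commutative algebra in $\mathcal B$ whose modules form a fusion category $\mathcal F$ on which $V_1$ acts with graph $\Delta$. The free module functor $\mathcal B\to\mathcal F$ is central.

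The braiding acts on the nontrivial summand of $V_1\otimes V_1$ by a root of unity $b$. Let $\mathcal Z$ be a pointed braided fusion category generated by an object $z$ with self-braiding $-b^{-1}$. Put $V=V_1\boxtimes z\in\mathcal B\boxtimes\mathcal Z$. Then $V\otimes V=\gamma\oplus W$, where $\gamma$ is invertible and the braiding on $W$ is $-1$.

So $W$ is primitive in the tensor algebra $T(V)$, and $R=T(V)/(W)$ is a braided Hopf algebra. Its degree three part is dual to the intersection of the images of the two Temperley–Lieb idempotents on three strands. This intersection is zero, because $4\cos^2(\pi/h)\ne1$. Thus
$$R=\mathbf 1\oplus V\oplus\gamma.$$
As an algebra, $R$ is a zigzag algebra in a fusion category; compare [HL].

The $R$-modules in $\mathcal F\boxtimes\mathcal Z$ form a finite tensor category. Its indecomposable projectives $P(S)=R\otimes S$ have radical layers $S$, $V\otimes S$ and $\gamma\otimes S$.

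The category is therefore self-injective with radical cube zero, and its separated quiver is a union of copies of $\Delta$. By [ARS, Chapter X], it has finite type, and the objects $S$ and $P(S)/\operatorname{soc}P(S)$ form sections of shape $\Delta$ in its stable quiver. The principal block is not Nakayama, because $V\otimes V$ is not simple. ∎

## 8. Proof of Theorem D

We use right comodules. The Yetter–Drinfeld module $V$ has a half-braiding $c_Y\colon V\otimes Y\to Y\otimes V$, natural in the $H_0$-comodule $Y$. Put $c=c_V$. The injective hull of a simple comodule $S$ has socle layers $R_n\otimes S$. Since $R$ is coradically graded,
$$\operatorname{im}(1+c)\subset R_2\subset V\otimes V,\qquad R_3\subset(R_2\otimes V)\cap(V\otimes R_2).\tag{4}$$

**Sufficiency.** If $\dim V=1$, every finite-dimensional subcoalgebra is dual to a Nakayama algebra. In the second case the injective hulls are finite-dimensional, hence projective. Every other indecomposable then has Loewy length at most $2$. Gabriel's theorem applies to the finite subgraphs of the separated quiver $\Gamma(V)$, which are unions of Dynkin diagrams.

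**Necessity.** Suppose $H$ has discrete type and $\dim V\geq2$. Every finite-dimensional subcoalgebra has finite type [ISSZ, §2].

The term $H_2$ of the coradical filtration is graded as a coalgebra. Indeed, it embeds in degrees at most $2$ of a cotensor coalgebra, and it contains degrees $0$ and $1$. Finite type passes to graded modules in a bounded range of degrees, and then to idempotent subalgebras. Keeping the degrees $\{0,1\}$ or $\{0,2\}$, we find that all finite connected subgraphs of $\Gamma(V)$ and of $\Gamma(R_2)$ are Dynkin.

Vector space dimension is a positive eigenvector of $\Gamma(V)$ with eigenvalue $\dim V\ge2$. So no component is finite, and each is $A_\infty$, $A_\infty^\infty$ or $D_\infty$.

It remains to show that $R_2$ is spanned by one nondegenerate tensor. Then (4) gives $R_3=0$.

If $V$ is not simple, every vertex has valence at least $2$, so the components are $A_\infty^\infty$. This forces $V$ to be a sum of two distinct one-dimensional comodules. The principal block is then a pointed Hopf algebra, and the claim is proved in [ISSZ, §5].

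Suppose $V$ is simple. Every simple summand $Z$ of $V\otimes V$ satisfies $V\subset Z\otimes V^*$. Since $\Gamma(R_2)$ has no double edge, $R_2$ is simple or zero. It is nonzero, because a rigid braiding in dimension at least $2$ is not a scalar. Any one-dimensional subcomodule of $V\otimes V$ is nondegenerate, so we only need to show that $\dim R_2=1$.

The vertex $\mathbf 1$ is a leaf of $A_\infty$ or of $D_\infty$. Accordingly
$$V\otimes V\otimes V^*\cong V\otimes V^*\otimes V\cong V^{\oplus r}\oplus V',$$
with $V'$ simple and $r=2$ or $r=3$. So $V\otimes V$ has $r$ distinct summands $Z$. All but one of them satisfy $Z\otimes V^*\cong V$, and these are one-dimensional. Let $\gamma$ be one of these. Write the remaining summand as $W\otimes\gamma$, where $W\subset V^*\otimes V$. Suppose that $R_2=W\otimes\gamma$.

*The case $A_\infty$.* Call the vertices $V_0=\mathbf 1,V_1,V_2,\dots$. Both $W\otimes V_2$ and $W\otimes V_4$ contain $V_2\oplus V_4$. So $\Gamma(R_2)\cong\Gamma(W)$ contains a cycle, a contradiction.

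*The case $D_\infty$.* The second leaf gives a nontrivial one-dimensional comodule $s$ and an isomorphism $u\colon s\otimes V\to V$. By (4), $c=-1$ on both one-dimensional summands of $V\otimes V$. So $c$ is invariant under transport along $u\otimes V$:
$$(u\otimes V)(s\otimes c)=c\,(u\otimes V).$$
Naturality of the half-braiding gives
$$c\,(V\otimes u)=(u\otimes V)(s\otimes c)(c_s\otimes V).$$
Hence $V\otimes u=(u\,c_s)\otimes V$. As a linear map, $u$ must therefore be a scalar. This forces $s$ to be trivial, a contradiction.

**Examples.** For any $n\ge2$, choose $F\in GL_n(k)$ with $\operatorname{tr}(F^{-1}F^t)=-2$. The block sum of $I_{n-2}$ and $\left(\begin{smallmatrix}0&1\\x&0\end{smallmatrix}\right)$ works when $x+x^{-1}=-n$.

By Bichon [Bi], the comodules over the Hopf algebra $\mathcal B(F)$ of this bilinear form are tensor equivalent to $\operatorname{Rep}SL_2$. The standard representation corresponds to an $n$-dimensional comodule.

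Put $H_0=\mathcal B(F)\otimes k[\mathbb Z/2]$. Its comodule category is $\operatorname{Rep}SL_2\boxtimes\mathrm{sVec}$. Let $R=\mathbf 1\oplus V\oplus\mathbf 1$ correspond to the exterior Hopf algebra of the odd standard representation. Then $H=R\#H_0$ has $\dim V=n$, and the components of $\Gamma(V)$ are $A_\infty$. ∎
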